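\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Berg}{Berg}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\codim}{codim}

\title{Short proofs of two theorems on tropical toric vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

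\begin{abstract}
We give short, elementary proofs of the two principal theorems of Kaveh and Manon on tropical toric vector bundles. The first realizes the tautological classes of a matroid as Chern classes of tropical bundles, and we read it off from one identity between flats. The second is their vanishing of higher cohomologies. We prove it, with an explicit bound, by regrouping the sum that defines the Euler characteristic. Inclusion-exclusion over flats, the Brianchon--Gram formula and the theory of convex chains are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
By a theorem of Klyachko (\cite{Klyachko}), an equivariant vector bundle on a toric variety amounts to a compatible family of filtrations of a vector space. Replacing subspaces with flats of a matroid leads to \emph{tropical toric vector bundles}. These were introduced by Kaveh and Manon (\cite{KM}) and independently by Khan and Maclagan (\cite{KhM}).

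In this paper we reprove the two principal theorems of \cite{KM}. Only definitions are taken from that paper, and otherwise we use textbook facts about matroids and toric varieties (\cite{Oxley, CLS}). The two proofs can be read independently.

\medskip
{\bf Tautological bundles.}
Let $X_m$ be the permutahedral variety on $m$ indices and $\phi$ its Cremona involution. A subspace $L \subset \Bbbk^m$, or equivalently a linear ideal, gives a matroid $\M(L)$ with dual $\M^\vee(L)$. It also gives toric vector bundles $\cS_L$ and $\cQ_L$ on $X_m$, pulled back from the universal subbundle and quotient bundle of the Grassmannian. Berget, Eur, Spink and Tseng (\cite{BEST}) generalize their $K$-classes to classes $[\cS_\M]$ and $[\cQ_\M]$ defined for every matroid $\M$. The following is proved in Section \ref{sec-taut}.

\begin{theorem}[{\cite[Theorem 1.6]{KM}}] \label{thm-taut}
Every matroid $\M$ on $m$ elements naturally determines a tropical toric vector bundle $\EE_\M$ on $X_m$, and the following hold:
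\begin{itemize}
\item[(a)] The equivariant $K$-classes and Chern classes of $\EE_\M$ and $\phi^*\EE_{\M^\vee}$ are those of $[\cS_\M^\vee]$ and $[\cQ_\M]$ respectively.
\item[(b)] For every $L$, the bundles $\cS_L^\vee$ and $\cQ_L$ tropicalize to $\EE_{\M(L)}$ and $\phi^*\EE_{\M^\vee(L)}$ respectively.
\end{itemize}
\end{theorem}

The argument in \cite[Section 7]{KM} uses the Gr\"obner fan, a comparison of four descriptions of a distinguished basis, and an earlier result on quotients of split bundles. We work with the same bundle $\EE_\M$ but describe it by its superlevel sets. Each assertion then comes down to the fact that a greedy basis contains a basis of every initial segment.

\medskip
{\bf Global sections and Euler characteristic.}
For a character $u$, a tropical toric vector bundle $\EE$ has an Euler characteristic $\chi(X_\Sigma,\EE)_u$ and a rank of global sections $h^0(X_\Sigma,\EE)_u$. We write $h^0(X_\Sigma,\EE)$ for the sum of these ranks over all $u$. The following is proved in Section \ref{sec-euler}.

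\begin{theorem}[{\cite[Theorem 1.9]{KM}}] \label{thm-vanishing}
Suppose $X_\Sigma$ is smooth and projective of dimension $d$, $\LL$ is an ample line bundle on it, and $\EE$ is a tropical toric vector bundle of positive rank. There is an integer $n_0>0$ such that:
\begin{itemize}
\item[(a)] $\chi(X_\Sigma,\EE\otimes\LL^{\otimes n})_u = h^0(X_\Sigma,\EE\otimes\LL^{\otimes n})_u$ for all $n \geq n_0$ and all $u \in M$.
\item[(b)] For $n \geq n_0$, the number $h^0(X_\Sigma,\EE\otimes\LL^{\otimes n})$ is given by an integer-valued polynomial in $n$ of degree $d$.
\end{itemize}
\end{theorem}

In \cite[Section 6.3]{KM}, the rank function is expanded by inclusion-exclusion into indicator functions of polytopes attached to the flats. The Brianchon--Gram formula is applied to each polytope to get (a), and the Khovanskii--Pukhlikov theory of convex chains (\cite{KP}) gives (b). We use none of these three steps. Instead, a generic vector $\xi$ sorts the terms of the Euler characteristic into one group for each maximal cone. For $\xi$ suited to $u$, a check of signs shows that at most one group is nonzero, which gives (a). For fixed $\xi$, summing the groups over $u$ produces geometric series, which gives (b). The value of $n_0$ is explicit and independent of $\LL$ (see \eqref{equ-n0}), although it can be larger than the threshold that \cite{KM} obtains from the flats.

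\begin{remark}[Sources of the ideas]
For line bundles, the grouping is the polar decomposition of Lawrence and Varchenko (\cite{Lawrence, Varchenko}, see also \cite{Haase}). Adapting $\xi$ to the point under consideration is a device used for simple polytopes by Karshon, Sternberg and Weitsman (\cite[Section 3]{KSW}). The passage from geometric series to polynomiality is the classical one (\cite{Brion}), and for toric vector bundles the resulting formula \eqref{equ-series} is the localization formula found in \cite{Klyachko}. What we add is an auxiliary convex function $\psi$ (Section \ref{subsec-vanishing}), which lets a single $\xi$ serve for all elements of the matroid at once. In Section \ref{sec-taut}, the map defining $\EE_\M$ is, up to sign, Ardila's subdominant ultrametric (\cite{Ardila}). The role of lexicographically first bases for $\cS_L$ and $\cQ_L$ goes back to \cite[Section 3]{BEST}.
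\end{remark}

\begin{remark}[Related work]
Chong and Kaveh (\cite{CK}) develop the convex chain approach further. They obtain a Riemann--Roch formula, and they prove that $\chi_u=h^0_u$ for the untwisted bundle $\EE_\M$. For ordinary toric vector bundles, effective vanishing criteria in terms of the first and last jumps of the Klyachko filtrations are due to Perlman and Smith, and were generalized by Altmann, Hochenegger and Witt (see \cite{AHW}). Our bound is of a similar nature.
\end{remark}

\noindent{\bf Notation:}
\begin{itemize}
\item $T$ is a torus over a field $\Bbbk$, with character lattice $M$ and cocharacter lattice $N$.
\item $\Sigma$ is a complete fan in $N_\R$, and $U_\sigma\subset X_\Sigma$ is the chart of a cone $\sigma$. The set of rays of $\sigma$ is $\sigma(1)$, and $\bv_\rho$ is the primitive generator of a ray $\rho$.
\item $\M$ is a matroid of rank $r$ on $[m]=\{1,\ldots,m\}$, with closure operator $\Span$.
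\item $z_{\geq a}=\{e \in [m] \mid z_e \geq a\}$, for a vector $z=(z_1,\ldots,z_m)$ and $a\in\R$.
\item $\delta_1,\ldots,\delta_m$ is the standard basis of $\Z^m$, and $\one_F$ is the indicator function of a set $F$.
\end{itemize}

\section{Preliminaries on matroids and tropical toric vector bundles} \label{sec-prelim}
An ordering $\pi=(\pi(1),\ldots,\pi(m))$ of $[m]$ has initial segments $I_j=\{\pi(1),\ldots,\pi(j)\}$, $0\leq j\leq m$. Its \emph{greedy}, or \emph{lexicographically first}, basis is:
$$B_\pi=B_\pi(\M)=\{\pi(j) \mid \rank(I_j)>\rank(I_{j-1})\}.$$
By induction on $j$, the set $B_\pi\cap I_j$ is independent and
\begin{equation} \label{equ-greedy}
\Span(B_\pi\cap I_j)=\Span(I_j).
\end{equation}

The (support of the) \emph{Bergman fan} $\Berg(\M)$ is the set of $z\in\R^m$ for which every $z_{\geq a}$ is a flat. The \emph{apartment} $A_B$ of a basis $B$ is the set of $z\in\Berg(\M)$ for which $B$ maximizes the weight $\sum_{b\in B}z_b$ among all bases. Since we take duals, we allow loops. A loop is always given the coordinate $z_e=\infty$, which has the same effect as deleting it.

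The next lemma is the classical optimality of the greedy algorithm (cf. \cite[Section 1.8]{Oxley}).

\begin{lemma} \label{lem-apartment}
We have $z\in A_B$ if and only if $z_{\geq a}=\Span(B\cap z_{\geq a})$ for all $a\in\R$.
\end{lemma}
\begin{proof}
For a real number $c$ below all the $z_e$, the weight of $B$ is $rc+\int_c^\infty |B\cap z_{\geq a}|\,da$. The integrand is at most $\rank(z_{\geq a})$. By \eqref{equ-greedy}, equality holds throughout for the greedy basis of an ordering along which $z$ weakly decreases. Hence $B$ has maximal weight if and only if $\Span(B\cap z_{\geq a})=\Span(z_{\geq a})$ for all $a$. Finally, $z\in\Berg(\M)$ means that $\Span(z_{\geq a})=z_{\geq a}$ for all $a$.
\end{proof}

\begin{definition}[{\cite[Sections 4 and 5]{KM}}]
A \emph{tropical toric vector bundle} $\EE=(\M,\Phi)$ on $X_\Sigma$ is a map $\Phi:N_\R\to\Berg(\M)$ such that every maximal cone $\sigma$ admits a basis $B_\sigma$ and characters $u_{\sigma,b}\in M$, $b\in B_\sigma$, with:
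$$\Phi(x)\in A_{B_\sigma}\quad\text{and}\quad \Phi(x)_b=\langle u_{\sigma,b},x\rangle, \qquad \forall x\in\sigma,\ b\in B_\sigma.$$
We call the $u_{\sigma,b}$ the \emph{Chern roots} on $\sigma$. On this cone, the equivariant $K$-class of $\EE$ is $\sum_b\exp(u_{\sigma,b})$, and the equivariant Chern classes are the elementary symmetric functions of the Chern roots.
\end{definition}

These functions do not depend on any choices, since by Lemma \ref{lem-apartment} exactly $\rank(\Phi(x)_{\geq a})$ of the numbers $\langle u_{\sigma,b},x\rangle$ are at least $a$.

\section{Euler characteristic and global sections of an ample twist} \label{sec-euler}
In this section we prove Theorem \ref{thm-vanishing}. Deleting loops changes no ranks, so we assume that $\M$ has none.

Let $\psi:N_\R\to\R$ be linear on each cone of $\Sigma$. For a maximal cone $\sigma$, let $\psi_\sigma$ be the linear function that agrees with $\psi$ on $\sigma$. One calls $\psi$ \emph{strictly convex} if
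\begin{equation} \label{equ-convex}
\psi(\bv_\rho)-\psi_\sigma(\bv_\rho)>0 \quad\text{for all maximal cones $\sigma$ and all rays $\rho\notin\sigma(1)$}.
\end{equation}
In this case $\psi\geq\psi_\sigma$ on every ray, and hence everywhere. The ample line bundle $\LL$, with a fixed linearization, corresponds to an integral strictly convex function $\theta$. Its polytope $P=\{y \in M_\R \mid \langle y,\bv_\rho\rangle\leq\theta(\bv_\rho),\ \forall\rho\}$ has dimension $d$ (\cite[Section 6.1]{CLS}, where the signs are opposite).

We recall the definitions from \cite[Section 6]{KM}. Given $n\in\Z$ and $u\in M$, each ray $\rho$ determines an integer and a flat:
$$\ell_\rho=n\theta(\bv_\rho)-\langle u,\bv_\rho\rangle,\qquad F_\rho=\{e\in[m] \mid \Phi(\bv_\rho)_e+\ell_\rho\geq0\}.$$
For a cone $\tau$ put $F_\tau=\bigcap_{\rho\in\tau(1)}F_\rho$, which is $[m]$ for the zero cone. The Euler characteristic and the rank of global sections of $\EE\otimes\LL^{\otimes n}$ in weight $u$ are:
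$$\chi_u=\sum_{\tau\in\Sigma}(-1)^{\codim(\tau)}\rank(F_\tau),\qquad h^0_u=\rank\Big(\bigcap_{\rho}F_\rho\Big),$$
where the last intersection is over all the rays of $\Sigma$.

\subsection{Grouping the cones}
Call $\xi\in N_\R$ \emph{generic} if it lies on no hyperplane spanned by a cone of $\Sigma$. For each maximal cone $\sigma$ we can then write $\xi=\sum_{\rho\in\sigma(1)}\xi^\sigma_\rho\bv_\rho$ with all $\xi^\sigma_\rho\neq0$. Let $\sigma^+$ (respectively $\sigma^-$) be the set of rays of $\sigma$ with positive (respectively negative) coefficient.

\begin{proposition} \label{prop-grouping}
For every generic $\xi$ we have $\chi_u=\sum_{\sigma}(-1)^{|\sigma^-|}\beta_\sigma$, where $\sigma$ runs over the maximal cones and
$$\beta_\sigma=\big|\{b\in B_\sigma \mid b\in F_\rho \text{ for all }\rho\in\sigma^+,\ \ b\notin F_\rho\text{ for all }\rho\in\sigma^-\}\big|.$$
\end{proposition}
\begin{proof}
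Let $x$ lie in the relative interior of a cone $\tau$. There is a unique maximal cone that contains $x-\eta\xi$ for all small $\eta>0$. It contains $x$, so it has $\tau$ as a face. Reading off coordinates, we see that a maximal cone $\sigma\supset\tau$ contains these points exactly when $\sigma^+\subset\tau(1)$. Thus every $\tau$ satisfies $\sigma^+\subset\tau(1)\subset\sigma(1)$ for exactly one $\sigma$.

Fix $\sigma$. By Lemma \ref{lem-apartment}, each $F_\rho$ with $\rho\in\sigma(1)$ is spanned by a subset of $B_\sigma$. For $I,J\subset B_\sigma$ we have $\Span(I)\cap\Span(J)=\Span(I\cap J)$, by uniqueness of fundamental circuits. So for every face $\tau$ of $\sigma$:
\begin{equation} \label{equ-rank}
\rank(F_\tau)=|B_\sigma\cap F_\tau|=\sum_{b\in B_\sigma}\prod_{\rho\in\tau(1)}\one_{F_\rho}(b).
\end{equation}
The cones with $\sigma^+\subset\tau(1)\subset\sigma(1)$ therefore contribute to $\chi_u$ the amount
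\[\sum_{b\in B_\sigma}\ \prod_{\rho\in\sigma^+}\one_{F_\rho}(b)\prod_{\rho\in\sigma^-}\big(\one_{F_\rho}(b)-1\big)=(-1)^{|\sigma^-|}\beta_\sigma. \qedhere\]
\end{proof}

\subsection{Vanishing of higher cohomologies} \label{subsec-vanishing}
Let $C=\max_{\rho,e}|\Phi(\bv_\rho)_e|$. Express every ray generator in the basis given by every maximal cone, and let $\kappa$ be the largest $\ell^1$-norm of the resulting coordinate vectors. We take:
\begin{equation} \label{equ-n0}
n_0=C(1+\kappa)+1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-vanishing}(a)]
Fix $n\geq n_0$ and $u\in M$. Define a function $\psi$, linear on each cone, by letting $\psi(\bv_\rho)$ be the point of the interval $[\ell_\rho-C,\ell_\rho+C]$ closest to $0$. This interval contains all the numbers $\Phi(\bv_\rho)_e+\ell_\rho$, so:
\begin{equation} \label{equ-signs}
\psi(\bv_\rho)>0\ \Longrightarrow\ F_\rho=[m],\qquad\quad \psi(\bv_\rho)<0\ \Longrightarrow\ F_\rho=\emptyset.
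\end{equation}
Moreover, $\psi$ is strictly convex. Indeed, for the function $n\theta-u$ each difference in \eqref{equ-convex} is at least $n$, because $\theta$ is integral. Passing to $\psi$ moves the value at each $\bv_\rho$ by at most $C$, and hence moves each difference by at most $C(1+\kappa)<n$.

\emph{Case 1: $\psi$ is negative on some ray.} Then $h^0_u=0$ by \eqref{equ-signs}. Choose a generic $\xi$ with $\psi(\xi)<0$, and suppose some $\beta_\sigma$ is nonzero. Then $F_\rho\neq\emptyset$ for $\rho\in\sigma^+$ and $F_\rho\neq[m]$ for $\rho\in\sigma^-$. By \eqref{equ-signs}, $\xi^\sigma_\rho\,\psi(\bv_\rho)\geq0$ for all $\rho\in\sigma(1)$. Summing over $\rho$ gives
$$0\leq\psi_\sigma(\xi)\leq\psi(\xi)<0,$$
a contradiction. So $\chi_u=0$ by Proposition \ref{prop-grouping}.

\emph{Case 2: $\psi\geq0$ everywhere.} Let $Z$ be the set of rays on which $\psi$ vanishes, and let $\sigma_0$ be a maximal cone containing $x=\sum_{\rho\in Z}\bv_\rho$. We have:
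$$0\leq\psi(x)=\sum_{\rho\in Z}\psi_{\sigma_0}(\bv_\rho)\leq\sum_{\rho\in Z}\psi(\bv_\rho)=0.$$
Thus $Z\subset\sigma_0(1)$ by \eqref{equ-convex}, and $F_\rho=[m]$ for all $\rho\notin\sigma_0(1)$ by \eqref{equ-signs}. In particular, $h^0_u=\rank(F_{\sigma_0})$. Choose a generic $\xi$ in the interior of $\sigma_0$. If $\beta_\sigma\neq0$, then $F_\rho\neq[m]$ for $\rho\in\sigma^-$, so $\sigma^-\subset\sigma_0(1)$. The point
$$\sum_{\rho\in\sigma^+}\xi^\sigma_\rho\bv_\rho=\xi+\sum_{\rho\in\sigma^-}|\xi^\sigma_\rho|\bv_\rho$$
then lies both in $\sigma$ and in the interior of $\sigma_0$, which forces $\sigma=\sigma_0$. As $\sigma_0^-=\emptyset$, Proposition \ref{prop-grouping} and \eqref{equ-rank} give $\chi_u=\beta_{\sigma_0}=\rank(F_{\sigma_0})=h^0_u$.
\end{proof}

\subsection{Polynomiality}
We now keep $\xi$ fixed and let $u$ vary.

\begin{proof}[Proof of Theorem \ref{thm-vanishing}(b)]
Fix a generic $\xi$. For a maximal cone $\sigma$ and $b\in B_\sigma$, put $j_\rho=\langle u_{\sigma,b}+n\theta_\sigma-u,\bv_\rho\rangle$ for $\rho\in\sigma(1)$. Since $\sigma$ is smooth, $u\mapsto(j_\rho)$ is a bijection from $M$ to $\Z^{\sigma(1)}$. The element $b$ is counted by $\beta_\sigma$ exactly when $j_\rho\geq0$ on $\sigma^+$ and $j_\rho<0$ on $\sigma^-$.

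Take $\lambda>0$, multiply the formula of Proposition \ref{prop-grouping} by $\exp(\lambda\langle u,\xi\rangle)$, and sum over $u$. With $q=\exp(-\lambda\xi^\sigma_\rho)$, a ray in $\sigma^+$ gives the factor $\sum_{j\geq0}q^j$, and a ray in $\sigma^-$ gives the factor $-\sum_{j<0}q^j$. In both cases the series converges absolutely to $1/(1-q)$. Hence:
\begin{equation} \label{equ-series}
\sum_{u\in M}\chi_u\exp(\lambda\langle u,\xi\rangle)=\sum_{\sigma}\sum_{b\in B_\sigma}\frac{\exp(\lambda\langle u_{\sigma,b}+n\theta_\sigma,\xi\rangle)}{\prod_{\rho\in\sigma(1)}\big(1-\exp(-\lambda\xi^\sigma_\rho)\big)}.
\end{equation}

For $n\geq n_0$ we have $\chi_u=h^0_u$. This vanishes unless $\ell_\rho\geq-C$ for all $\rho$, which holds for only finitely many $u$ because $\Sigma$ is complete. So the left side is a finite sum, with value $h^0(X_\Sigma,\EE\otimes\LL^{\otimes n})$ at $\lambda=0$. On the right side, each term has a pole of order $d$ at $\lambda=0$, and $n$ enters only through the factor $\exp(n\lambda\,\theta_\sigma(\xi))$. The constant term of the Laurent expansion is therefore a polynomial in $n$ of degree at most $d$. It takes integer values at all large integers, and hence at all integers.

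Finally, let $Q$ be a closed ball of positive radius in the interior of $P$. For large $n$, every $u\in nQ\cap M$ satisfies $\ell_\rho\geq C$ for all $\rho$, and so has $h^0_u=r>0$. The number of such $u$ grows like $n^d$, so the degree is exactly $d$.
\end{proof}

\section{Tautological bundles on the permutahedral variety} \label{sec-taut}
In this section we prove Theorem \ref{thm-taut}. Here $T=\mathbb{G}_m^m$ and $M=N=\Z^m$. The maximal cones of the permutahedral fan are indexed by the orderings of $[m]$:
$$\sigma_\pi=\{w\in\R^m \mid w_{\pi(1)}\geq\cdots\geq w_{\pi(m)}\}.$$
They contain the line $\R(1,\ldots,1)$ because the diagonal of $T$ acts trivially on $X_m$. The Cremona involution $\phi$ is induced by $w\mapsto-w$, so $\phi^*$ replaces a map $\Phi(w)$ with $\Phi(-w)$. We have $-\sigma_\pi=\sigma_{\bar\pi}$, where $\bar\pi$ is the reverse ordering.

\subsection{The bundle and its characteristic classes}
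Following \cite{KM}, for $w\in\R^m$ we put $\Phi_\M(w)_e=\sup\{a \mid e\in\Span(w_{\geq a})\}$. This uses only the closure operator, so it commutes with isomorphisms of matroids. Unless $e$ is a loop, the supremum is attained at a coordinate of $w$, which gives the first equality below. If $w\in\sigma_\pi$, each $w_{\geq a}$ is an initial segment of $\pi$, and \eqref{equ-greedy} gives the second:
\begin{equation} \label{equ-key}
\Phi_\M(w)_{\geq a}=\Span(w_{\geq a})=\Span\{b\in B_\pi \mid w_b\geq a\},\qquad\forall w\in\sigma_\pi,\ a\in\R.
\end{equation}

The classes of \cite[Section 3]{BEST} are defined by their restrictions to the fixed points of $X_m$. At the fixed point of $\sigma_\pi$ these are:
\begin{equation} \label{equ-BEST}
[\cS_\M^\vee]_\pi=\sum_{b\in B_\pi(\M)}\exp(\delta_b),\qquad[\cQ_\M]_\pi=\sum_{b\notin B_\pi(\M)}\exp(-\delta_b).
\end{equation}
Their equivariant Chern classes restrict to the elementary symmetric functions of the characters that appear.

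\begin{proof}[Proof of the existence statement and of Theorem \ref{thm-taut}(a)]
Let $w\in\sigma_\pi$. As $B_\pi$ is independent, intersecting \eqref{equ-key} with $B_\pi$ shows that $\Phi_\M(w)_b=w_b$ for $b\in B_\pi$. By Lemma \ref{lem-apartment}, \eqref{equ-key} then says that $\Phi_\M(w)\in A_{B_\pi}$. So $\EE_\M=(\M,\Phi_\M)$ is a tropical toric vector bundle, and its Chern roots on $\sigma_\pi$ are the $\delta_b$ with $b\in B_\pi(\M)$.

It follows that the Chern roots of $\phi^*\EE_{\M^\vee}$ on $\sigma_\pi$ are the $-\delta_b$ with $b\in B_{\bar\pi}(\M^\vee)$. The rank of $[m]\setminus I_j$ in $\M^\vee$ is $m-j-r+\rank(I_j)$. Adding $\pi(j)$ to this set therefore raises its rank exactly when $\rank(I_{j-1})=\rank(I_j)$. Thus $B_{\bar\pi}(\M^\vee)=[m]\setminus B_\pi(\M)$, and both lists of Chern roots agree with \eqref{equ-BEST}.
\end{proof}

\subsection{The representable case}
We recall what tropicalization means (\cite[Sections 2 and 4]{KM}). Let $\E$ be a toric vector bundle and $E$ its fiber at the base point $x_0$ of the open orbit. A section $s$ has \emph{weight} $u$ if $t\cdot s(x)=t^u\,s(t\cdot x)$ for all $t\in T$. Given a frame over $U_\sigma$ consisting of sections $s_i$ of weights $u_i$, the Klyachko filtration of $E$ at $w\in\sigma$ is:
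$$E^w_a=\Span_\Bbbk\{s_i(x_0) \mid \langle u_i,w\rangle\geq a\}.$$
The \emph{tropicalization} of $\E$ with respect to spanning vectors $f_1,\ldots,f_m\in E$ consists of the matroid of these vectors and the map $\Phi$ with $\Phi(w)_{\geq a}=\{e \mid f_e\in E^w_a\}$.

Let $\mathcal{O}_u$ be the trivial line bundle on whose fibers $T$ acts by the character $u$. The bundles of \cite[Definition 1.2]{BEST} form an equivariant exact sequence
$$0\to\cS_L\to\bigoplus_{e=1}^m\mathcal{O}_{-\delta_e}\to\cQ_L\to0,$$
whose fiber at $x_0$ is $0\to L\to\Bbbk^m\to\Bbbk^m/L\to0$. Hence $\cS_L^\vee$ is generated by sections of weights $\delta_1,\ldots,\delta_m$. Their values at $x_0$ are the coordinate functions on $L$, whose matroid is $\M(L)$. Likewise, $\cQ_L$ is generated by sections of weights $-\delta_1,\ldots,-\delta_m$. Their values at $x_0$ are the images of the standard basis in $\Bbbk^m/L$, whose matroid is $\M^\vee(L)$. These are the spanning vectors meant in Theorem \ref{thm-taut}(b).

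\begin{proof}[Proof of Theorem \ref{thm-taut}(b)]
We treat both bundles at once. Let $\varepsilon=\pm1$, and let $\E$ be a toric vector bundle on $X_m$ generated by sections $s_e$ of weights $\varepsilon\delta_e$, $e\in[m]$. Let $\M$ be the matroid of the vectors $f_e=s_e(x_0)$. We must show that the tropicalization of $\E$ is $w\mapsto\Phi_\M(\varepsilon w)$.

Fix $\pi$ and $e$. By \eqref{equ-greedy} we can write $f_e=\sum c_bf_b$, where $b$ runs over the elements of $B_\pi$ that come no later than $e$. Acting by $t\in T$, we get on the open orbit:
$$s_e=\sum c_b\,(t_b/t_e)^{\varepsilon}\,s_b.$$
The characters $\varepsilon(\delta_b-\delta_e)$ occurring here are nonnegative on the cone $\varepsilon\sigma_\pi$. So the coefficients are regular on the chart of this cone, and the identity holds on the whole chart. Hence the $s_b$ with $b\in B_\pi$ generate $\E$ there. Their number is $\rank(\E)$, so they form a frame. For $w\in\varepsilon\sigma_\pi$ we conclude from \eqref{equ-key} that:
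\[\{e \mid f_e\in E^w_a\}=\Span\{b\in B_\pi \mid \varepsilon w_b\geq a\}=\Phi_\M(\varepsilon w)_{\geq a}. \qedhere\]
\end{proof}

\end{document}
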